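\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\bo}{\{0,1\}}
\newcommand{\N}{\mathbb N}
\newcommand{\MIN}{\mathrm{MIN}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\def\phi{\varphi}
\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\eps}{\varepsilon}

\title{Minimal indices modulo finite differences\\ need not compute the halting problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\phi$ be a G\"odel numbering and let $\MIN^*_\phi$ consist of all $i$ such that $\phi_i$ differs at infinitely many points from each $\phi_j$ with $j<i$. Schaefer asked in 1998 whether $\MIN^*_\phi$ always computes the halting problem. We show that it does not: for every non-computable set $Z$ there is a G\"odel numbering for which $\MIN^*_\phi$ does not compute $Z$. The same holds for minimal indices of many-one and Turing degrees. We also answer a second question of Schaefer: the ordinary set of minimal indices is not $(1,k)$-recursive for any G\"odel numbering and any $k$.
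\end{abstract}

\section{Results}

A \emph{numbering} is a sequence $\phi_0,\phi_1,\dots$ of partial functions on $\N$ such that $\phi_i(x)$ is computable from $i$ and $x$. It is a \emph{G\"odel numbering} if every numbering $\psi$ can be translated into it, that is, $\psi_i=\phi_{t(i)}$ for a total computable $t$ and all $i$. We fix one G\"odel numbering $\theta$ and write $W_i$ for the domain of $\theta_i$. As in~\cite{soare}, $\Phi_e$ is the $e$th oracle machine, $A'$ is the jump of $A$, and $\emptyset'$ is the halting problem.

Let $\sim$ be an equivalence relation on computable partial functions. The set of \emph{minimal indices modulo $\sim$} is
$$
\MIN^\sim_\phi=\{i\mid \phi_j\not\sim\phi_i\text{ for all }j<i\}.
$$

\begin{example}
Equality gives the ordinary set $\MIN_\phi$ of minimal indices. Write $f=^*g$ if for all but finitely many $x$ the values $f(x),g(x)$ are equal or both undefined. This relation gives the set $\MIN^*_\phi$, introduced by Case (see~\cite{thesis} for the history). Many-one and Turing equivalence of the domains give the sets $\MIN^{\mathrm m}_\phi$ and $\MIN^{\mathrm T}_\phi$. Following~\cite{thesis}, we regard all computable sets, including $\emptyset$ and $\N$, as many-one equivalent. This convention changes $\MIN^{\mathrm m}_\phi$ by only two elements.
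\end{example}

Meyer~\cite{meyer} proved that $\MIN_\phi\equiv_T\emptyset''$ for all G\"odel numberings. The set $\MIN^*_\phi$ lies one level higher, in $\Pi_3$, and Schaefer~\cite{schaefer} proved that for all G\"odel numberings
\begin{equation}\label{eq-s}
\MIN^*_\phi\oplus\emptyset'\equiv_T\emptyset'''.
\end{equation}
Can the summand $\emptyset'$ be dropped? Equivalently, does $\MIN^*_\phi$ always compute $\emptyset'$? This is Schaefer's \emph{$\MIN^*$ problem}~\cite{schaefer,fortnow,thesis}. The closest earlier results are the following.
\begin{itemize}
\item Teutsch~\cite{thesis,teutsch} proved that for all G\"odel numberings
\begin{equation}\label{eq-t}
\MIN^{\mathrm m}_\phi\oplus\emptyset''\equiv_T\emptyset''',\qquad
\MIN^{\mathrm T}_\phi\oplus\emptyset''\equiv_T\emptyset''''.
\end{equation}
He suggested in~\cite{thesis} that the second result is optimal.
\item In specially constructed G\"odel numberings the extra summands in~\eqref{eq-s} and~\eqref{eq-t} are not needed~\cite{thesis,teutsch}.
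\item Jain, Stephan and Teutsch~\cite{jst} gave a partial positive solution. They considered numberings with the Kolmogorov property, where least indices are at most a constant factor larger than in any other numbering. For every such numbering, the version of $\MIN^*_\phi$ that compares domains is Turing equivalent to $\emptyset'''$.
\end{itemize}

We show that the answer is negative. In fact no non-computable set at all can be computed from $\MIN^*_\phi$ for every $\phi$.

\begin{theorem}\label{th-main}
For every non-computable set $Z$ there is a G\"odel numbering $\phi$ such that $Z\not\le_T\MIN^*_\phi$ and $(\MIN^*_\phi)'\equiv_T\MIN^*_\phi\oplus\emptyset'$.
\end{theorem}

\begin{corollary}[A negative solution of the $\MIN^*$ problem]
There is a G\"odel numbering $\phi$ with $\emptyset'\not\le_T\MIN^*_\phi$ and $(\MIN^*_\phi)'\equiv_T\emptyset'''$.
\end{corollary}

\begin{proof}[Proof of the corollary]
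Take $Z=\emptyset'$ and use~\eqref{eq-s}.
\end{proof}

Theorem~\ref{th-main} uses only three properties of $=^*$. Let $O$ be an oracle; we will need $O=\emptyset$ and $O=\emptyset'$. Call $\sim$ \emph{$O$-flexible} if the following holds for some $m$ with $O'\le_T\emptyset^{(m-1)}$.
\begin{itemize}
\item[(F1)] The set $\{\pair{i,j}\mid\theta_i\sim\theta_j\}$ is in $\Sigma_m$.
\item[(F2)] For every total function $\gamma\le_T O'$ there is a numbering $\eta$ with $\eta_i\sim\theta_{\gamma(i)}$ for all $i$.
\item[(F3)] For every $\Sigma_m$ set $S$ there are a computable partial function $d$ and a numbering $g$ such that $g_i\sim d$ for all $i\in S$, while the functions $g_i$ with $i\notin S$ are inequivalent to $d$ and to each other.
\end{itemize}

\begin{proposition}\label{pr-flex}
The relation $=^*$ is $\emptyset$-flexible, both for functions and for their domains. Many-one and Turing equivalence of domains are $\emptyset$-flexible and $\emptyset'$-flexible.
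\end{proposition}

\begin{theorem}\label{th-gen}
Let $\sim$ be $O$-flexible.
\begin{itemize}
\item[\rm(a)] For every $Z\not\le_T O$ there is a G\"odel numbering $\phi$ such that the set $M=\MIN^\sim_\phi$ satisfies
$Z\not\le_T M\oplus O$ and $(M\oplus O)'\equiv_T M\oplus O'$.
\item[\rm(b)] There are G\"odel numberings $\phi,\psi$ such that $\MIN^\sim_\phi$ and $\MIN^\sim_\psi$ are Turing incomparable.
\end{itemize}
\end{theorem}

For $O=\emptyset$ we obtain Theorem~\ref{th-main} and its analogues for the other three relations. For $O=\emptyset'$ and $Z=\emptyset''$ we find that the summand $\emptyset''$ in~\eqref{eq-t} cannot even be lowered to $\emptyset'$.

\begin{corollary}[Optimality of Teutsch's results]
There are G\"odel numberings $\phi,\psi$ with
$\emptyset''\not\le_T\MIN^{\mathrm m}_\phi\oplus\emptyset'$ and
$\emptyset''\not\le_T\MIN^{\mathrm T}_\psi\oplus\emptyset'$.
\end{corollary}

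\begin{remark}
The translators into our numberings grow very fast. By~\cite{jst}, for $=^*$ on domains linear bounds are impossible. We do not determine the least growth that suffices.
\end{remark}

We now turn to the ordinary set $\MIN_\phi$. A set is \emph{$(1,k)$-recursive} if some total algorithm, given $k$ distinct numbers, labels each of them ``in'' or ``out'' so that at least one label is right. Schaefer~\cite{schaefer} asked whether $\MIN_\phi$ is $(1,k)$-recursive for some G\"odel numbering $\phi$ and some $k$. He excluded $k=2$. Teutsch and Zimand~\cite{tz} excluded all $k$ for numberings with the Kolmogorov property, and restated the general question as open. They also excluded $k=2$ for all \emph{computably bounded} numberings. These are the $\phi$ for which every $\theta_i$ has a $\phi$-index below a total computable function of $i$; all G\"odel numberings are among them.

This time no choice of the numbering helps, even if the algorithm may use the halting problem.

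\begin{theorem}\label{th-appr}
Let $\phi$ be a computably bounded numbering, let $k\ge1$, and let $f\le_T\emptyset'$ map every increasing $k$-tuple of numbers to a string of $k$ bits. Then there are $x_1<\dots<x_k$ such that for all $j$ the $j$th bit of $f(x_1,\dots,x_k)$ is $1$ if and only if $x_j\in\MIN_\phi$.
\end{theorem}

\begin{corollary}[A negative answer to Schaefer's second question]
If $\phi$ is a G\"odel numbering, then $\MIN_\phi$ is not $(1,k)$-recursive for any $k$, even relative to $\emptyset'$.
\end{corollary}

\begin{proof}[Proof of the corollary]
Let $f$ output the negations of the labels. On the tuple provided by the theorem all the labels are wrong.
\end{proof}

The oracle $\emptyset'$ cannot be replaced by $\emptyset''$, which decides $\MIN_\phi$.

Both solutions use the idea behind Vereshchagin's lower bound for lists of short programs~\cite{ver}. Thanks to Kleene's fixed point theorem, a construction knows where its own programs are in the numbering. It watches an enumeration for events that destroy the property it wants, and repairs the property after each such event from a reserve of unused programs. A count shows that the reserve outlasts the events. In Theorem~\ref{th-gen} we run such a procedure with the oracle $\emptyset^{(m-1)}$, and what it repairs is the \emph{number} of minimal indices in a finite set. Ramsey's theorem shows that control over these numbers is enough.

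Several other ingredients are also borrowed. Lemma~\ref{l-hom} is the usual argument for partitions of products of finite sets, cf.~\cite{dlt}. Lemma~\ref{l-prod} adapts the low basis and cone avoidance arguments of Jockusch and Soare~\cite{js}, and Lemma~\ref{l-half} contains the standard minimal pair argument. Property (F2) underlies the generalized fixed point theorems of Arslanov and of Jockusch, Lerman, Soare and Solovay~\cite{jlss}. Eliminating one coordinate at a time, as in the proof of Theorem~\ref{th-appr}, is familiar from the theory of bounded queries~\cite{bggo}.

\section{The proofs}

\begin{proof}[Proof of Proposition~\ref{pr-flex}]
For both versions of $=^*$ take $m=3$. Counting quantifiers gives (F1). If $\gamma\le_T\emptyset'$, then $\gamma(i)=\lim_s\gamma_s(i)$ for a total computable approximation, and $\eta_i(x)=\theta_{\gamma_x(i)}(x)$ satisfies (F2). Let $S$ be in $\Sigma_3$. Since cofiniteness is $\Sigma_3$-complete~\cite{soare}, there are uniformly enumerable sets $V_i$ such that $V_i$ is cofinite exactly when $i\in S$. Let $d$ be the zero function and let $g_i$ be its restriction to $\{\pair{j,x}\mid j\ne i\text{ or }x\in V_i\}$. The complement of this set is finite if $i\in S$, and is an infinite part of the $i$th column otherwise. This gives (F3).

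For many-one equivalence take $m=3$, and for Turing equivalence take $m=4$. Again (F1) follows by counting quantifiers. For (F3) we use two published results. For every $\Sigma_3$ equivalence relation $R$ on $\N$ there is a total computable $h$ with $iRj\Leftrightarrow W_{h(i)}\equiv_{\mathrm m}W_{h(j)}$~\cite{ffn}. For every $\Sigma_4$ equivalence relation $R$ there is a total computable $h$ with $iRj\Leftrightarrow W_{h(i)}\equiv_TW_{h(j)}$~\cite{imnn}. Apply them to the relation on $\N\cup\{*\}$ whose classes are $S\cup\{*\}$ and singletons, and put $g_i=\theta_{h(i)}$, $d=\theta_{h(*)}$. The first result refers to the usual many-one equivalence, under which computable sets form three classes. To allow for our convention, apply it to four disjoint copies of the relation and keep a copy whose image contains no computable set.

It remains to prove (F2), and it suffices to do so for many-one equivalence and $\gamma\le_T\emptyset''$. The graph of $\gamma$ is in $\Sigma_3$. Hence there are uniformly enumerable sets $C_{i,y,z}$ such that $\gamma(i)=y$ if and only if $C_{i,y,z}$ is infinite for some $z$. Given $i$, enumerate without repetitions the infinitely many triples $(y,z,x)$ with $x\in C_{i,y,z}$. Let $w_s=\pair{y_s,z_s}$ come from the $s$th triple. The least number $w$ that occurs infinitely often among the $w_s$ has first component $\gamma(i)$.

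Let $n_v(s)=\#\{t\le s\mid w_t<v\}$. We enumerate a set $V$ whose columns are indexed by pairs $(v,n)$. The column $(v,n)$ is filled completely if $n<n_v(s)$ for some $s$. In addition, for each $s$ we put into the column $(w_s,n_{w_s}(s))$ the finite part of $W_{y_s}$ enumerated in $s$ steps.

For $v>w$ all columns $(v,n)$ are full. For $v\le w$ the sequence $n_v(s)$ has a finite limit $n_v$, and the column $(v,n)$ is full for $n<n_v$ and empty for $n>n_v$. The column $(v,n_v)$ is finite for $v<w$ and equals $W_{\gamma(i)}$ for $v=w$. Thus one column of $V$ is $W_{\gamma(i)}$ and the rest of $V$ is computable. So $V$ is many-one equivalent to $W_{\gamma(i)}$, and we let $\eta_i$ be the zero function restricted to $V$.
\end{proof}

The proof of Theorem~\ref{th-gen} has two parts. First we find finite sets $H_n$, and for each of them many admissible sizes, such that choosing a subset of admissible size in every $H_n$ always gives a computationally weak set. Then we build a numbering whose minimal indices arise from such a choice. Fix $O$. The reader interested only in Theorem~\ref{th-main} may take $O=\emptyset$ and $m=3$.

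For a finite set $H$ and $L\subseteq\{1,\dots,\#H\}$ let
$$
[H,L]=\{a\subseteq H\mid \#a\in L\}.
$$
A family $F$ of finite sets is \emph{$(n,q)$-large} if for every colouring of $F$ with $q$ colours, some colour class includes a family $[H,L]$ with $\#L=n+3$. We need two facts.
\begin{itemize}
\item If an $(n,cq)$-large family is coloured with $c$ colours, then some colour class is $(n,q)$-large. Otherwise we could combine bad $q$-colourings of the classes into a bad $cq$-colouring of the family.
\item The family of all subsets of a sufficiently big finite set is $(n,q)$-large. Indeed, apply the finite Ramsey theorem successively to subsets of sizes $1,\dots,q(n+3)$. We obtain a set $H$ with $q(n+3)$ elements such that the colour of a non-empty subset of $H$ depends only on its size. Some $n+3$ of these sizes have the same colour.
\end{itemize}
A sufficient size in the second fact can be computed from $n,q$ by exhaustive search.

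Split $\N$, from left to right, into the point $0$, an interval $B_0$, a point $z_0$, an interval $B_1$, a point $z_1$, and so on. The intervals are called \emph{blocks}. Let $B_{<n}=B_0\cup\dots\cup B_{n-1}$ and
$$
b_n=\#B_{<n},\qquad c_n=2^{2^{b_n}},\qquad t_n=\sum_{e\le n}2\cdot2^{b_e},\qquad t_{-1}=0.
$$
These numbers depend only on the blocks before $B_n$. We choose $B_n$, computably in $n$, so long that the family of all its subsets is $(n,c_n^{t_n})$-large.

Let $\Omega$ be the Cantor space of all subsets of $\bigcup_nB_n$. A \emph{product} is a sequence $F=(F_0,F_1,\dots)$, where $F_n$ is a non-empty family of subsets of $B_n$. A \emph{stem of level $e$} is a subset $\sigma$ of $B_{<e}$, given together with $e$. Put
$$
[F]_\sigma=\{A\in\Omega\mid A\cap B_{<e}=\sigma\text{ and }A\cap B_n\in F_n\text{ for all }n\ge e\}.
$$
For the only stem of level $0$ we write $[F]$.

We will thin out products in steps $t=0,1,\dots$. The steps with $t_{e-1}\le t<t_e$ form \emph{stage $e$}, so this stage has two steps for each stem of level $e$. A product $F$ is \emph{$t$-good} if $F_n$ is $(n,c_n^{\max(t_n-t,0)})$-large for all $n$. Let step $t$ belong to stage $e$. A \emph{$t$-refinement} of $F$ is a $(t+1)$-good product $G$ with $G_n\subseteq F_n$ for all $n$ and $G_n=F_n$ for $n<e$.

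\begin{lemma}\label{l-hom}
Let step $t$ belong to stage $e$, let $F$ be $t$-good, and let $C\subseteq\Omega$ be clopen. Then $F$ has a $t$-refinement $G$ such that for every stem $\sigma$ of level $e$ the set $[G]_\sigma$ is included in $C$ or disjoint from $C$.
\end{lemma}

\begin{proof}
Choose $N\ge e$ such that membership of $A$ in $C$ depends only on $A\cap B_{<N}$. Let $G_n=F_n$ for $n<e$ and for $n\ge N$. We define $G_{N-1},\dots,G_e$ in this order, keeping the following property:
\begin{quote}
$(*_n)$ among the sets $A\in\Omega$ with $A\cap B_j\in G_j$ for all $j\ge n$, membership in $C$ depends only on $A\cap B_{<n}$.
\end{quote}
Property $(*_N)$ holds. Assume $(*_{n+1})$, where $n\ge e$. It assigns an answer, ``in $C$'' or ``not in $C$'', to every subset of $B_{<n+1}$. Colour $a\in F_n$ by the function that maps each $\rho\subseteq B_{<n}$ to the answer for $\rho\cup a$. There are at most $c_n$ colours. Since $t_n-t\ge1$, some colour class is $(n,c_n^{t_n-t-1})$-large. Taking it as $G_n$ gives $(*_n)$. The resulting $G$ is a $t$-refinement, and $(*_e)$ is the required property.
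\end{proof}

Below, ``effectively open'' and ``effectively closed'' are understood relative to $O$. Let
$$
U_e=\{A\in\Omega\mid\Phi_e^{A\oplus O}(e)\text{ halts}\}.
$$
Every effectively open subset of $\Omega$ equals $U_e$ for some $e$.

\begin{lemma}\label{l-prod}
Let $Z\le_TO'$ and $Z\not\le_TO$. There is an $O'$-computable sequence of pairs $(H_n,L_n)$ with $H_n\subseteq B_n$, $L_n\subseteq\{1,\dots,\#H_n\}$ and $\#L_n=n+3$ such that the product $E$ given by $E_n=[H_n,L_n]$ has the following properties.
\begin{itemize}
\item[\rm(i)] For every $e$ and every stem $\sigma$ of level $e$, the set $[E]_\sigma$ is included in $U_e$ or disjoint from $U_e$. The oracle $O'$ can tell from $e,\sigma$ which is the case.
\item[\rm(ii)] $Z\not\le_TA\oplus O$ for all $A\in[E]$.
\end{itemize}
\end{lemma}

\begin{proof}
Each coordinate of a product ranges over a known finite set, so products form a computably compact space. Using $O'$, we construct indices of non-empty effectively closed sets $\cP_0,\cP_1,\dots$ in this space. Every member of $\cP_t$ will be $t$-good, and every member of $\cP_{t+1}$ will be a $t$-refinement of a member of $\cP_t$. The set $\cP_0$ has one member, whose $n$th family consists of all subsets of $B_n$.

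Consider a step $t$ of stage $e$, devoted to a stem $\sigma$. Let $\cQ$ be the set of all $t$-refinements of members of $\cP_t$. It is non-empty by Lemma~\ref{l-hom}. It is effectively closed, being the projection of an effectively closed set of pairs $(F,G)$ in a computably compact space.

Let $U\subseteq\Omega$ be effectively open, presented as the union of an $O$-computable increasing sequence of clopen sets $U^s$. Whether $[G]_\sigma$ meets $U^s$, and whether it is included in $U^s$, can be read off finitely many coordinates of $G$. Hence the set
$$
\cQ(U)=\{G\in\cQ\mid [G]_\sigma\cap U=\emptyset\}
$$
is effectively closed. Call $U$ \emph{avoidable} if $\cQ(U)\ne\emptyset$. By compactness, $U$ is unavoidable if and only if some $U^s$ is unavoidable. For the given $\cQ$ and $\sigma$ this is an $O$-enumerable property of an index of $U$. Moreover, Lemma~\ref{l-hom} with $C=U^s$ shows that
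\begin{equation}\label{eq-in}
\text{if $U^s$ is unavoidable, then }[G]_\sigma\subseteq U^s\text{ for some }G\in\cQ.
\end{equation}

\emph{The first step for $\sigma$.} Ask $O'$ whether $U_e$ is avoidable. If it is, let $\cP_{t+1}=\cQ(U_e)$. Otherwise find $s$ such that $U_e^s$ is unavoidable, and let $\cP_{t+1}=\{G\in\cQ\mid[G]_\sigma\subseteq U_e^s\}$. This set is non-empty by~\eqref{eq-in}.

\emph{The second step for $\sigma$.} For $x\in\N$ and $v\in\bo$ let
$$
V_{x,v}=\{A\in\Omega\mid\Phi_e^{A\oplus O}(x)\text{ halts with value }v\}.
$$
The sets $V_{x,0}$ and $V_{x,1}$ are disjoint, so by~\eqref{eq-in} at most one of them is unavoidable. If $V_{x,Z(x)}$ were unavoidable for all $x$, then $O$ could compute $Z(x)$ by waiting until one of the two sets turns out to be unavoidable. Thus $V_{x,Z(x)}$ is avoidable for some $x$. Since $Z\le_TO'$, the oracle $O'$ can find such an $x$. Let $\cP_{t+1}=\cQ(V_{x,Z(x)})$.

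\emph{The end of stage $e$.} For every $F\in\cP_{t_e}$ the family $F_e$ is $(e,1)$-large. So $O'$ can find a pair $(H_e,L_e)$ of the required form with $[H_e,L_e]\subseteq F_e$ for some $F\in\cP_{t_e}$. Before going on, we remove from $\cP_{t_e}$ all products that do not satisfy this inclusion.

We claim that for every $t$ there is $F\in\cP_t$ with $E_n\subseteq F_n$ for all $n$. Take any $e$ with $t_e\ge t$ and any $G\in\cP_{t_e}$. Refinements made after stage $n$ do not change the $n$th family, so $E_n\subseteq G_n$ for all $n\le e$. Tracing the refinements back, we find $F\in\cP_t$ with $E_n\subseteq F_n$ for all $n\le e$. Since $e$ is arbitrarily large and $\cP_t$ is compact, the claim follows.

For such an $F$ we have $[E]_\sigma\subseteq[F]_\sigma$ for all $\sigma$. Therefore $[E]_\sigma$ is disjoint from $U_e$ or included in it, according to the answer obtained in the first step for $\sigma$. This is (i). If $A\in[E]$, then $A\in[E]_\sigma$ for the stem $\sigma=A\cap B_{<e}$ of level $e$. The second step for this stem ensures that $\Phi_e^{A\oplus O}$ does not compute $Z$. This is (ii).
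\end{proof}

For $A\in\Omega$ let $A^0$ and $A^1$ denote the parts of $A$ that lie in the blocks with even and odd numbers, respectively.

\begin{lemma}\label{l-half}
Let $E$ be as in Lemma~\ref{l-prod} and let $A\in[E]$. Then $(A^\eps\oplus O)'\le_TA^\eps\oplus O'$ for $\eps=0,1$. Every set computable both from $A^0\oplus O$ and from $A^1\oplus O$ is computable from $O'$.
\end{lemma}

\begin{proof}
By (i), every $D\in[E]$ satisfies $(D\oplus O)'\le_TD\oplus O'$. Let $D$ agree with $A$ on the blocks of parity $\eps$, and let $D\cap B_n$ be the lexicographically first member of $E_n$ for the other $n$. Then $A^\eps\le_TD\le_TA^\eps\oplus O'$, and the first statement follows.

Now let $X=\Phi_a^{A^0\oplus O}=\Phi_b^{A^1\oplus O}$. Consider all $D\in\Omega$ such that for some $x$ the computations $\Phi_a^{D^0\oplus O}(x)$ and $\Phi_b^{D^1\oplus O}(x)$ halt with different values. They form an effectively open set, say $U_e$. Let $\sigma=A\cap B_{<e}$. Since $A\notin U_e$, property (i) shows that $[E]_\sigma$ is disjoint from $U_e$.

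If $D\in[E]_\sigma$, then also $D^0\cup A^1\in[E]_\sigma$. Hence $\Phi_a^{D^0\oplus O}(x)$ is either undefined or equal to $X(x)$. To compute $X(x)$ with the oracle $O'$, search through the finite initial segments of members of $[E]_\sigma$ for one on which this computation halts. The search succeeds because $A\in[E]_\sigma$.
\end{proof}

The next lemma is where the repair procedure is used.

\begin{lemma}\label{l-real}
Let $\sim$ be $O$-flexible, let $E$ be as in Lemma~\ref{l-prod}, and let $\eps\in\bo$. Then there is a G\"odel numbering $\phi$ such that
$$
\MIN^\sim_\phi=\{0\}\cup\bigcup_{n\equiv\eps\ (\mathrm{mod}\ 2)}Y_n\qquad\text{for some sets }Y_n\in E_n.
$$
\end{lemma}

\begin{proof}
In this proof $n$ ranges over the numbers of parity $\eps$. Let $m$ witness flexibility, and let $S_r$ be the $r$th set enumerable with the oracle $\emptyset^{(m-1)}$. Apply (F3) to the $\Sigma_m$ set $\{\pair{r,i}\mid i\in S_r\}$ to obtain $d$ and $g$. Let $p_n=\min H_n$.

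The sequence $H_n$ is $O'$-computable. Hence by (F2) there are numberings $\phi^r$, computable uniformly in $r$, such that
\begin{itemize}
\item $\phi^r_{z_n}=\theta_{\lfloor n/2\rfloor}$;
\item $\phi^r_{p_n}\sim\theta_{\lfloor n/2\rfloor}$;
\item $\phi^r_i\sim g_{\pair{r,i}}$ for $i\in H_n\setminus\{p_n\}$;
\item $\phi^r_i\sim d$ for all other $i$, including $i=0$.
\end{itemize}
Exact equality in the first item is possible because the points $z_n$ are computable, so we can define these functions directly. That item makes every $\phi^r$ a G\"odel numbering.

Let $M^r=\MIN^\sim_{\phi^r}$. The index $z_n$ is not minimal because of $p_n<z_n$. The positive indices in the last item are not minimal because of $0$. Thus $0\in M^r\subseteq\{0\}\cup\bigcup_nH_n$. By (F1), the complement of $M^r$ is enumerable with the oracle $\emptyset^{(m-1)}$, uniformly in $r$.

Every $i\in H_n\setminus\{p_n\}$ that belongs to $S_r$ is non-minimal, since $\phi^r_i\sim d\sim\phi^r_0$. There are few other non-minimal indices in $H_n$: for all $r$,
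\begin{equation}\label{eq-few}
\#\bigl(H_n\setminus(S_r\cup M^r)\bigr)\le n+2.
\end{equation}
Indeed, let $i\ne p_n$ belong to this set, and let $\phi^r_j\sim\phi^r_i$ with $j<i$. The function $\phi^r_j$ is equivalent to $d$, to $g_{\pair{r,j}}$, or to some $\theta_l$ with $l\le n$. Since $i\notin S_r$, property (F3) rules out the first two cases. So $g_{\pair{r,i}}\sim\theta_l$ for some $l\le n$. By (F3) again, different such $i$ give different $l$. Counting $p_n$ as well, we get~\eqref{eq-few}.

We now enumerate a set $S$, given $r$ and the oracle $\emptyset^{(m-1)}$. This oracle computes $O'$, and hence the pairs $(H_n,L_n)$.

\textbf{The algorithm enumerating $S$.}
Run the following procedure for all $n$ in parallel. Write the elements of $L_n$ as $\ell_0>\ell_1>\dots>\ell_{n+2}\ge1$. The procedure keeps a set $Y$, initially $H_n$. To \emph{discard} an index means to remove it from $Y$ and enumerate it into $S$. The index $p_n$ is never discarded.

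First discard indices until $\#Y=\ell_0$. Then start enumerating $H_n\setminus M^r$. An \emph{accident} occurs when this enumeration produces an index that is currently in $Y$. At the $j$th accident, for $j\le n+2$, remove that index from $Y$ without putting it into $S$. Then repair the size of $Y$ by discarding indices until $\#Y=\ell_j$. This is possible because $\ell_{j-1}-1\ge\ell_j\ge1$. If an accident number $n+3$ occurs, stop the procedure for this $n$ forever.
\textbf{End of the algorithm.}

By Kleene's fixed point theorem relative to $\emptyset^{(m-1)}$, there is $r$ for which the algorithm enumerates exactly $S_r$. Fix this $r$ and let $\phi=\phi^r$.

Different accidents are caused by different indices. None of these indices is in $M^r$, and none is ever put into $S=S_r$. By~\eqref{eq-few} there are at most $n+2$ accidents, so each one is repaired. Thus $Y$ has a final value $Y_n\subseteq H_n$ with $\#Y_n\in L_n$.

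Every element of $Y_n$ is minimal, as otherwise it would cause another accident. Every element of $H_n\setminus Y_n$ has either caused an accident or been discarded, and in both cases it is non-minimal. Hence $M^r\cap H_n=Y_n\in E_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-gen}]
Let $Z\not\le_TO$. Apply Lemma~\ref{l-prod} to $Z$ if $Z\le_TO'$, and to $O'$ in place of $Z$ otherwise. Lemma~\ref{l-real} with $\eps=0,1$ gives two G\"odel numberings. Let $M_0,M_1$ be their sets of minimal indices. The set $A=(M_0\cup M_1)\setminus\{0\}$ belongs to $[E]$, and $M_\eps=\{0\}\cup A^\eps$.

(a) By Lemma~\ref{l-half} we have $(M_\eps\oplus O)'\le_TM_\eps\oplus O'$ for both $\eps$, and the converse reduction holds for every set. If $Z\le_TO'$, then by Lemma~\ref{l-prod}(ii) neither $M_0\oplus O$ nor $M_1\oplus O$ computes $Z$. If $Z\not\le_TO'$, then by Lemma~\ref{l-half} at least one of them does not compute $Z$.

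(b) If one of $M_0,M_1$ were computable from the other, it would be computable from $O'$ by Lemma~\ref{l-half}. So it suffices to show that $M=\MIN^\sim_\phi$ is not computable from $O'$ for any G\"odel numbering $\phi$. This is the usual immunity argument. The set $M$ is infinite, by (F3) with $S=\emptyset$. Let $t$ translate $\theta$ into $\phi$, and let $\mu(i)$ be the least element of $M$ greater than $t(i)$. If $M\le_TO'$, then (F2) gives a numbering $\eta$ with $\eta_i\sim\phi_{\mu(i)}$. By Kleene's theorem, $\theta_i=\eta_i$ for some $i$. Then $\phi_{t(i)}\sim\phi_{\mu(i)}$, which contradicts $\mu(i)\in M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-appr}]
For each coordinate we will find a minimal index and a non-minimal index that $f$ does not distinguish. We start from the last coordinate.

Let $0^w$ denote the zero function restricted to $\{0,\dots,w-1\}$. Let $\phi_{i,s}$ be the finite part of $\phi_i$ enumerated in $s$ steps. For each \emph{level} $j=1,\dots,k$ we construct partial functions $h_{j,\tau}$ and $u_{j,a}$, all of them restrictions of the zero function. Together they form one computable partial function of the name and the argument; unused names denote the empty function. By Kleene's theorem the construction may use a $\theta$-index of this function. As $\phi$ is computably bounded, the construction can therefore compute, from any name, an upper bound for the least $\phi$-index of the function with that name.

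Put $N_0=0$, and let $D_0$ consist of the empty tuple. For $j=1,\dots,k$ compute the following, in this order.
\begin{itemize}
\item The finite set of all maps $\tau\colon D_{j-1}\to\bo^j$, called the \emph{colours} of level $j$.
\item A number $T_j\ge N_{j-1}$ such that for every colour $\tau$ of level $j$ the function $h_{j,\tau}$ has a $\phi$-index at most $T_j$.
\item A number $N_j>T_j$ such that each of $u_{j,0},\dots,u_{j,T_j+1}$ has a $\phi$-index at most $N_j$.
\item The sets $I_j=\{T_j+1,\dots,N_j\}$ and $D_j=D_{j-1}\times I_j$.
\end{itemize}
All tuples in $D_k$ are increasing. Since $f\le_T\emptyset'$ and $D_k$ is finite, we can compute maps $f_{k,s}\colon D_k\to\bo^k$ that coincide with $f$ on $D_k$ for all large $s$.

\textbf{The algorithm enumerating the graphs of $h_{j,\tau}$ and $u_{j,a}$.}
At time $s=0,1,\dots$ we treat the levels $j=k,\dots,1$ in turn. Level $j$ receives a map $f_{j,s}\colon D_j\to\bo^j$ and produces $f_{j-1,s}$. The current colour of $i\in I_j$ is the map $z\mapsto f_{j,s}(z,i)$. The index $i$ is \emph{spoiled} if $\phi_{i,s}$ takes a non-zero value. Level $j$ keeps a number $w$ and does the following.
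\begin{enumerate}
\item If $s=0$, or $f_{j,s}\ne f_{j,s-1}$, or a new index in $I_j$ has become spoiled, the level \emph{restarts}. It chooses $w$ greater than all points at which its functions have been defined so far. It extends $h_{j,\tau}$ to $0^w$ for every colour $\tau$, and $u_{j,a}$ to $0^{w+a}$ for every $a\le T_j+1$. All $h_{j,\tau}$ become \emph{free}.
\item For each free $h_{j,\tau}$, look for an unspoiled $i\in I_j$ of colour $\tau$ such that $\phi_{i,s}$ extends $0^w$. If there is one, \emph{attach} $h_{j,\tau}$ to the least such $i$. It stays attached until the next restart.
\item If $h_{j,\tau}$ is attached to $i$, extend it to $\phi_{i,s}$. This is possible since its current graph is $0^w$ or an earlier $\phi_{i,s'}$.
\item Let $x_s$ be the least $i\in I_j$ such that, for some $a\le T_j+1$, the number $i$ is the least natural number with $\phi_{i,s}=0^{w+a}$. If there is no such $i$, let $x_s=N_j$. Define $f_{j-1,s}(z)$ as $f_{j,s}(z,x_s)$ without its last bit.
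\end{enumerate}
\textbf{End of the algorithm.}

We show by downward induction that $f_{j,s}$ has a limit $f_j$ for every $j$. Along the way we show that for $j\ge1$ there are $x,y\in I_j$ with
\begin{equation}\label{eq-pair}
x\in\MIN_\phi,\qquad y\notin\MIN_\phi,\qquad f_j(z,x)=f_j(z,y)\ \text{ for all }z\in D_{j-1},
\end{equation}
and that $f_{j-1}(z)$ is this common value without its last bit.

Assume that $f_{j,s}$ converges, as it does for $j=k$. Each index is spoiled at most once, so level $j$ restarts finitely often. Let $w$ be chosen at its last restart. From then on the colours do not change and $u_{j,a}=0^{w+a}$. These $T_j+2$ functions are different, so their least indices are different. At least one of these indices exceeds $T_j$ and therefore lies in $I_j$.

For fixed $i,a$ and all large $s$, we have $\phi_{i,s}=0^{w+a}$ if and only if $\phi_i=0^{w+a}$. Hence $x_s$ converges to an index $x\in I_j$ that is the least index of some $u_{j,a}$. In particular $x\in\MIN_\phi$, and $f_{j-1,s}$ converges to the map described above.

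Let $\tau$ be the final colour of $x$. The index $x$ is never spoiled, and $\phi_x$ extends $0^w$. So after the last restart $h_{j,\tau}$ becomes attached to some $y\in I_j$ of colour $\tau$, and it stays attached forever. Then $h_{j,\tau}=\phi_y$. This function has an index at most $T_j<y$, so $y\notin\MIN_\phi$. We have proved~\eqref{eq-pair}.

Finally, call $z\in D_j$ \emph{correct} if $f_j(z)$ is the string of membership bits of the coordinates of $z$ in $\MIN_\phi$. The empty tuple is correct. If $z\in D_{j-1}$ is correct, then by~\eqref{eq-pair} so is one of $(z,x)$ and $(z,y)$, depending on the last bit of their common value. Thus $D_k$ contains a correct tuple. Since $f_k$ coincides with $f$ on $D_k$, the theorem follows.
\end{proof}

\end{document}
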